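\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\alph*)}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\QBP}{\mathrm{QBP}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main Result (informal)}
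\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Locality and stability of Gibbs states\\ from the three-lines theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Capel, Moscolari, Teufel and Wessel that
uniform decay of correlations, uniform stability under local perturbations, and
local indistinguishability are equivalent for Gibbs states of quantum spin systems.
In place of quantum belief propagation we apply Hadamard's three-lines theorem once,
to the interpolation between the unperturbed and the perturbed state.
The resulting inequality contains the unknown error on both sides and can be solved for it.

The argument works in every dimension and at every positive temperature.
It needs only the elementary Lieb-Robinson bound for the unperturbed Hamiltonian,
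even for long-range interactions, and its localization error decays exactly as fast as
the interaction. We also recover the original estimates with their constants.
\end{abstract}

\tableofcontents

\section{Introduction}

The Hamiltonian of a quantum spin system is a sum of local terms, but its Gibbs state
\(\rho^\Lambda=\e^{-\beta H_\Lambda}/\Tr\e^{-\beta H_\Lambda}\) is a global function of that sum.
There are three common ways of saying that the state is nevertheless local.
Let \(B\) be an observable supported in a region \(Y\subset\Lambda\).
\emph{Decay of correlations} asks that \(B\) be almost uncorrelated with observables far from~\(Y\).
The principle that \emph{local perturbations perturb locally (LPPL)} asks that the expectation of \(B\)
hardly change when a term supported far from \(Y\) is added to~\(H_\Lambda\).
\emph{Local indistinguishability} asks that it hardly change when sites far from \(Y\) are deleted.
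A property is called \emph{uniform} if it holds in all volumes with common constants.
Capel, Moscolari, Teufel and Wessel~\cite{CMTW} proved that the three notions agree.

\begin{mainresult}
For a quantum spin system with decaying interactions at inverse temperature \(\beta>0\),
the following are equivalent:
\begin{enumerate}
\item uniform decay of correlations (Definition~\ref{def:DC});
\item uniform LPPL (Definition~\ref{def:LPPL});
\item local indistinguishability in every volume (Definition~\ref{def:LI}).
\end{enumerate}
\end{mainresult}

The precise content of this statement is three quantitative implications,
Theorems~22, 29 and~31 of~\cite{CMTW}. We prove them again, without using any result of that paper,
as Theorems~\ref{thm:LPPL}, \ref{thm:LI} and~\ref{thm:DC}.

The difficulty lies in (a)\(\Rightarrow\)(b), because only the \emph{unperturbed} state is assumed to have
decaying correlations, while the perturbation \(V\) may be large.
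The proof in~\cite{CMTW} uses quantum belief propagation (QBP), which goes back to
Hastings~\cite{Hastings}; see also~\cite{KimIH,EO}.
One derives a differential equation along the path \(H+sV\), identifies the Fourier kernel in its
generator and estimates its tails, solves the equation by a time-ordered exponential, and localizes
that series using Lieb-Robinson bounds for the whole path.
For power-law interactions, the refined bounds of~\cite{EMNY} are needed as well.
Becker's recent extension to infinite fermionic systems~\cite{Becker} also rests on QBP and its Dyson series.
The approaches through Duhamel's formula in~\cite{KGKRE,MSAC} use clustering of all the states along the path.

Our proof needs no path of Hamiltonians and constructs no operator that maps one state to the other.
Let \(\rho\) and \(\sigma\) be the Gibbs states of \(H\) and \(H+V\), and center \(B\) in the state~\(\rho\).
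We estimate
\[
\delta=\sup_A\,\abs[\big]{\Tr\bigl((\sigma-\rho)AB\bigr)},
\]
where \(A\) runs over the unit ball of the \emph{algebra} of observables near~\(V\).
The trace is the integral over \([0,1]\) of the derivative of \(z\mapsto\Tr(\sigma^z\rho^{1-z}AB)\).
On the lines \(\operatorname{Re}z=0\) and \(\operatorname{Re}z=1\), this derivative involves only real-time
evolution, which up to a small error multiplies \(A\) by another element of the same algebra.
It is therefore controlled on the first line by a small number \(m\), thanks to decay of correlations,
and on the second line by \(m+\delta\). The three-lines theorem gives
\[
\delta\le 3\beta\norm{V}\int_0^1 m^{1-\theta}(m+\delta)^\theta\dd\theta
=3\beta\norm{V}\,\frac{\delta}{\log(1+\delta/m)} .
\]
Cancelling \(\delta\) leaves \(\delta\le(\e^{3\beta\norm{V}}-1)\,m\), which is LPPL.

Several ingredients are borrowed.
The unitaries \(\sigma^{\I t}\rho^{-\I t}\) and their analytic continuation are central to Araki's perturbation
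theory~\cite{Araki}, and Yang~\cite{Yang} localizes them by Lieb-Robinson bounds to estimate conditional
mutual information.
The closest use of interpolation that we know is by L.~Kim~\cite{KimL}, who combines Lieb-Robinson bounds
with a Gaussian-damped three-lines argument and one-dimensional boundary estimates to localize
Petz recovery amplitudes.
Grozdanov and Prosen~\cite{GP} use the three-lines theorem to extend clustering of a single Gibbs state
to imaginary times.
The step that we have not seen before is to bound one side of the strip by the unknown itself and
then cancel it, as in Proposition~\ref{prop:key}.
For the other two implications we keep the geometric arguments of~\cite{CMTW}, including the removal of
one site at a time, which comes from Brand\~ao and Kastoryano~\cite{BK}.
Their appeals to QBP are replaced by H\"older's inequality.

\subsection{Organization of the paper}

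Section~\ref{sec:setup} fixes the setting, and Section~\ref{sec:applications} states the equivalence for
the usual classes of interactions.
Section~\ref{sec:interpolation} contains the interpolation inequality.
The three implications are proved in Sections~\ref{sec:LPPL}, \ref{sec:LI} and~\ref{sec:DC}.
Appendix~\ref{app:details} inserts the specific decay rates, and Appendix~\ref{app:LR} recalls the proof of the
Lieb-Robinson bound.
Appendix~\ref{app:constants}, which is not needed for the equivalence, recovers the exact constants
of~\cite[Theorem~22]{CMTW}.

\section{Mathematical setup and the three concepts}
\label{sec:setup}

We work in the setting of~\cite{CMTW}.
Fix \(\beta>0\) and a finite or infinite set \(\Gamma\subset\Z^\nu\) with the \(\ell^1\)-distance~\(d\).
A \emph{volume} is a finite nonempty set \(\Lambda\subset\Gamma\).
Each site carries the space \(\mathbb{C}^D\), \(D\ge2\), and \(\alg_X\subset\alg_\Lambda\) denotes the algebra of
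operators supported in \(X\subset\Lambda\). Supports \(X\), \(Y\) are taken to be nonempty.
For \(r\ge0\) let \(X_r=\{x\in\Lambda: d(x,X)\le r\}\), so that \(\abs{X_r}\le(2r+1)^\nu\abs{X}\).

An interaction \(\Psi\) assigns a self-adjoint \(\Psi(Z)\in\alg_Z\) to each finite nonempty \(Z\subset\Gamma\),
and \(H_\Lambda=\sum_{Z\subset\Lambda}\Psi(Z)\).
We assume that, for some non-increasing \(F\colon[0,\infty)\to(0,1]\),
\[
J:=\norm{\Psi}_F=\sup_{x\in\Gamma}\sum_{Z\ni x}\frac{\abs{Z}\,\norm{\Psi(Z)}}{F(\diam Z)}<\infty .
\]
In particular, for every site \(x\) and every \(R\ge0\),
\begin{equation}\label{eq:tail}
\sum_{Z\ni x,\ \diam Z\ge R}\norm{\Psi(Z)}\le J\,F(R).
\end{equation}
We write \(\rho[H]=\e^{-\beta H}/\Tr\e^{-\beta H}\) and \(\rho^\Lambda=\rho[H_\Lambda]\), and we identify a matrix
\(\omega\) with the functional \(\omega(A)=\Tr(\omega A)\).
In the next three definitions \(n\ge0\), the functions \(f\ge1\) and \(g\ge0\) are non-decreasing,
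and \(\zeta\ge0\) is non-increasing. We call these the \emph{data} of the property.

\subsection{Decay of correlations}

For a state \(\rho\) let \(\Cov_\rho(A,B)=\rho(AB)-\rho(A)\rho(B)\), and let \(\Cov_\rho(X;Y)\) be the supremum of
its modulus over \(A\in\alg_X\) and \(B\in\alg_Y\) of norm one.

\begin{definition}\label{def:DC}
\emph{Decay of correlations} holds in \(\Lambda\) if, for all \(X,Y\subset\Lambda\),
\[
\Cov_{\rho^\Lambda}(X;Y)\le\abs{X}^n f(\abs{Y})\,\zeta\bigl(d(X,Y)\bigr).
\]
\end{definition}

\subsection{Local perturbations perturb locally}

\begin{definition}\label{def:LPPL}
\emph{LPPL} holds in \(\Lambda\) if, for all \(X,Y\subset\Lambda\), self-adjoint \(V\in\alg_X\) and \(B\in\alg_Y\),
\[
\abs[\big]{\rho[H_\Lambda+V](B)-\rho^\Lambda(B)}
\le\norm{B}\,\abs{X}^n f(\abs{Y})\,g(\norm{V})\,\zeta\bigl(d(X,Y)\bigr).
\]
\end{definition}

\subsection{Local indistinguishability}

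\begin{definition}\label{def:LI}
\emph{Local indistinguishability} holds in \(\Lambda\) if, for all \(Y\subset\Lambda'\subsetneq\Lambda\) and \(B\in\alg_Y\),
\[
\abs[\big]{\rho^\Lambda(B)-\rho^{\Lambda'}(B)}\le\norm{B}\,f(\abs{Y})\,\zeta\bigl(d(Y,\Lambda\setminus\Lambda')\bigr).
\]
\end{definition}

Each property holds \emph{uniformly} if it holds in every volume \(\Lambda\subset\Gamma\) with the same data.
Part~(c) of the main result is meant in this sense.
Indeed, Theorem~\ref{thm:DC}, like~\cite[Theorem~31]{CMTW}, turns local indistinguishability in a volume into
decay of correlations in that same volume.

\subsection{Lieb-Robinson bounds}

A self-adjoint \(H\in\alg_\Lambda\), with dynamics \(\tau_s(A)=\e^{-\I sH}A\,\e^{\I sH}\), satisfies a
\emph{Lieb-Robinson bound} with the function \(\zeta_\LR\) if
\[
\norm[\big]{[\tau_s(A),B]}\le\norm{A}\,\norm{B}\,\zeta_\LR(X,Y,\abs{s})
\qquad\text{for all }A\in\alg_X,\ B\in\alg_Y,\ s\in\R .
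\]
Passing to the running supremum, we take \(\zeta_\LR\) to be non-decreasing in time.
The following standard bound~\cite{LR,HK} will be enough for us. Appendix~\ref{app:LR} gives its proof.

\begin{proposition}\label{prop:LR}
Suppose that \(F(0)=1\) and \(F(r)F(r')\le F(r+r')\) for all \(r,r'\ge0\).
Then every \(H_\Lambda\) satisfies a Lieb-Robinson bound with
\[
\zeta_\LR(X,Y,s)=2\,\e^{2Js}\sum_{x\in X}F\bigl(d(x,Y)\bigr).
\]
\end{proposition}

The hypothesis holds for \(F(r)=\e^{-br^p}\) with \(b>0\), \(0<p\le1\), and for \(F(r)=(1+r)^{-\alpha}\) with \(\alpha>0\).
Bounded finite-range interactions belong to all of these classes.

\section{Applications to short- and long-range interactions}
\label{sec:applications}

Here is what the general theorems give for these choices of~\(F\).
The substitutions are carried out in Appendix~\ref{app:details}.

\begin{theorem}\label{thm:main}
Let \(\norm{\Psi}_F<\infty\), and consider the properties \textup{(a)}, \textup{(b)}, \textup{(c)} of the main result,
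each holding uniformly with a polynomially bounded~\(f\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let \(F(r)=\e^{-br^p}\) with \(b>0\) and \(0<p\le1\).
If one of the three properties holds with \(\zeta(r)=C\e^{-cr^p}\) for some \(C,c>0\),
then all three hold with functions \(\zeta\) of this form.
\item Let \(F(r)=(1+r)^{-\alpha}\) with \(\alpha>0\).
The implications \textup{(a)}\(\Rightarrow\)\textup{(b)}, \textup{(b)}\(\Rightarrow\)\textup{(c)} and
\textup{(c)}\(\Rightarrow\)\textup{(a)} turn \(\zeta(r)=C(1+r)^{-\gamma}\) into \(C'(1+r)^{-\gamma'}\), where respectively
\[
\gamma'=\min\{\alpha,\gamma-n\nu\},\qquad
\gamma'=\min\{\alpha,\gamma-n\nu\}-\nu,\qquad
\gamma'=\min\{\gamma,\alpha-\nu\},
\]
provided that \(\gamma'>0\). Here \(n\) belongs to the assumed property.
\end{enumerate}
The new data depend only on the assumed data and on \(\beta\), \(\nu\), \(F\) and~\(J\).
\end{theorem}

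\section{Interpolation between two states}
\label{sec:interpolation}

In this section the Hilbert space is any finite-dimensional one.
For invertible density matrices \(\rho\) and \(\sigma\) put
\[
W=\log\sigma-\log\rho,\qquad w_t=\sigma^{\I t}\,W\rho^{-\I t}\quad(t\in\R).
\]
Differentiating \(\theta\mapsto\sigma^\theta\rho^{1-\theta}\) gives Duhamel's formula
\begin{equation}\label{eq:duhamel}
\sigma-\rho=\int_0^1\sigma^\theta\,W\rho^{1-\theta}\dd\theta .
\end{equation}
We first record two well-known facts about Gibbs states.

\begin{lemma}\label{lem:basic}
Let \(H\), \(V\) be self-adjoint, \(\rho=\rho[H]\) and \(\sigma=\rho[H+V]\).
Then \(W=-\beta V+\kappa\unit\) for a real number \(\kappa\), and
\[
\norm{\sigma-\rho}_1\le\norm{W}\le2\beta\norm{V}.
\]
\end{lemma}

\begin{proof}
We have \(\kappa=\log\Tr\e^{-\beta H}-\log\Tr\e^{-\beta(H+V)}\).
The ordered eigenvalues of \(H\) and \(H+V\) differ by at most \(\norm{V}\), so \(\abs{\kappa}\le\beta\norm{V}\).
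By H\"older's inequality, the integrand in~\eqref{eq:duhamel} has trace norm at most
\(\norm{\sigma^\theta}_{1/\theta}\norm{W}\norm{\rho^{1-\theta}}_{1/(1-\theta)}=\norm{W}\).
\end{proof}

Recall the three-lines theorem. If \(h\) is bounded and continuous on the strip \(0\le\operatorname{Re}z\le1\) and
holomorphic inside, and if \(\abs{h(\I t)}\le M_0\) and \(\abs{h(1+\I t)}\le M_1\) for all real \(t\),
then \(\abs{h(\theta)}\le M_0^{1-\theta}M_1^\theta\) for \(0<\theta<1\).

\begin{proposition}[Interpolation inequality]\label{prop:key}
Let \(\rho\), \(\sigma\) be invertible density matrices, \(\M\) an algebra of operators,
and \(B\) an operator commuting with~\(\M\). Define the seminorm
\[
N(\omega)=\sup\bigl\{\abs{\omega(AB)}: A\in\M,\ \norm{A}\le1\bigr\}.
\]
Let \(a,\varepsilon\ge0\), and suppose that for each \(t\in\R\) there is \(\tilde w_t\in\M\) with
\[
\norm{\tilde w_t}\le a\qquad\text{and}\qquad\norm{w_t-\tilde w_t}\le a\,\varepsilon\,\e^{3t^2/2}.
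\]
Then
\[
N(\sigma-\rho)\le\bigl(\e^{3a/2}-1\bigr)\bigl(N(\rho)+\varepsilon\norm{B}\bigr).
\]
\end{proposition}

\begin{proof}
Put \(\delta=N(\sigma-\rho)\) and \(m=N(\rho)+\varepsilon\norm{B}\).
We may assume \(\delta>0\). Then \(B\ne0\), and by increasing \(\varepsilon\) arbitrarily little we may also assume \(m>0\).
Fix \(A\in\M\) with \(\norm{A}\le1\). The entire function
\[
\varphi(z)=\Tr\bigl(\sigma^zW\rho^{1-z}AB\bigr)
\]
is bounded on the strip \(0\le\operatorname{Re}z\le1\), and by cyclicity of the trace
\[
\varphi(\I t)=\rho(AB\,w_t),\qquad\varphi(1+\I t)=\sigma(w_t\,AB).
\]
Replace \(w_t\) by \(\tilde w_t\), which commutes with~\(B\).
Since \(A\tilde w_t\) and \(\tilde w_tA\) lie in \(\M\) and have norm at most \(a\),
\begin{equation}\label{eq:boundary}
\begin{aligned}
\abs{\varphi(\I t)}&\le a\,N(\rho)+\norm{B}\,\norm{w_t-\tilde w_t},\\
\abs{\varphi(1+\I t)}&\le a\,N(\sigma)+\norm{B}\,\norm{w_t-\tilde w_t}.
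\end{aligned}
\end{equation}
As \(N(\sigma)\le N(\rho)+\delta\), the right-hand sides are at most \(am\,\e^{3t^2/2}\) and
\(a(m+\delta)\,\e^{3t^2/2}\), respectively.

The factor \(\e^{3z(z-1)/2}\) is bounded on the strip, has modulus \(\e^{-3t^2/2}\) at \(z=\I t\) and \(z=1+\I t\),
and is at least \(\e^{-3/8}>2/3\) on \([0,1]\).
The three-lines theorem for \(\e^{3z(z-1)/2}\varphi(z)\) thus gives
\begin{equation}\label{eq:threelines}
\abs{\varphi(\theta)}\le\tfrac32\,a\,m^{1-\theta}(m+\delta)^\theta\qquad(0<\theta<1).
\end{equation}
By~\eqref{eq:duhamel}, \((\sigma-\rho)(AB)=\int_0^1\varphi(\theta)\dd\theta\).
Integrating~\eqref{eq:threelines} and taking the supremum over \(A\), we obtain
\[
\delta\le\tfrac32\,a\,\frac{\delta}{\log(1+\delta/m)} .
\]
Hence \(\log(1+\delta/m)\le3a/2\), as claimed.
\end{proof}

\section{LPPL from decay of correlations}
\label{sec:LPPL}

On a lattice, the operators \(\tilde w_t\) are supplied by the Lieb-Robinson bound.

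\begin{theorem}\label{thm:LPPL}
Let \(H\in\alg_\Lambda\) be self-adjoint and satisfy a Lieb-Robinson bound with~\(\zeta_\LR\).
Let \(V\in\alg_X\) be self-adjoint, \(\rho=\rho[H]\) and \(\sigma=\rho[H+V]\).
Then, for all \(B\in\alg_Y\) and \(0\le r<d(X,Y)\),
\[
\abs{\sigma(B)-\rho(B)}\le\bigl(\e^{3\beta\norm{V}}-1\bigr)\norm{B}
\Bigl(\Cov_\rho(X_r;Y)+(1+2\beta\norm{V})\,\zeta_\beta(X,r)\Bigr),
\]
where \(\zeta_\beta(X,r)=\sup_{t\ge0}\e^{-t^2}\zeta_\LR(X,\Lambda\setminus X_r,\beta t)\).
\end{theorem}

\begin{remark}[Short- and long-range version]\label{rem:rates}
For \(H=H_\Lambda\) as in Proposition~\ref{prop:LR}, the inequality \(2\beta Jt-t^2\le\beta^2J^2\) gives
\begin{equation}\label{eq:zetabeta}
\zeta_\beta(X,r)\le2\,\e^{\beta^2J^2}\abs{X}\,F(r).
\end{equation}
So the temperature enters the prefactor but not the decay.
The corresponding error in~\cite{CMTW} decays like \(\e^{-br/(1+2\beta J/\pi)}\) when \(F(r)=\e^{-br}\).
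When \(F(r)=(1+r)^{-\alpha}\), it requires \(\alpha>\nu\) and decays with any exponent smaller than~\(\alpha\).
The price of the faster decay is the factor \(\e^{\beta^2J^2}\), which Appendix~\ref{app:constants} shows how to avoid.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:LPPL}]
We apply Proposition~\ref{prop:key} with \(\M=\alg_{X_r}\), with \(a=2\beta\norm{V}\),
and with \(B_0=B-\rho(B)\unit\) in place of~\(B\).
This operator commutes with \(\M\) because \(X_r\cap Y=\emptyset\).
Since \(\rho(AB_0)=\Cov_\rho(A,B)\) and \(\unit\in\M\),
\begin{equation}\label{eq:dictionary}
N(\rho)\le\norm{B}\Cov_\rho(X_r;Y),\qquad
\abs{\sigma(B)-\rho(B)}\le N(\sigma-\rho),\qquad
\norm{B_0}\le2\norm{B}.
\end{equation}

As in~\cite{BHV}, let \(\tilde w_t\) be the Haar average of \(Uw_tU^*\) over the unitaries
\(U\in\alg_{\Lambda\setminus X_r}\). Then \(\tilde w_t\in\M\), \(\norm{\tilde w_t}\le\norm{W}\le a\), and
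\(\norm{w_t-\tilde w_t}\le\sup_U\norm{[w_t,U]}\).
To estimate the commutator, put \(s=\beta t\) and \(\lambda(t)=\zeta_\LR(X,\Lambda\setminus X_r,\beta\abs{t})\).
Up to a phase,
\[
w_t=u_s\,\tau_s(W),\qquad\text{where } u_s=\e^{-\I s(H+V)}\e^{\I sH}.
\]
Since \(W+\beta V\) is a scalar, the Lieb-Robinson bound gives
\(\norm{[\tau_s(W),U]}\le\frac a2\lambda(t)\).
Integrating \(\frac{\mathrm d}{\mathrm ds}(u_sUu_s^*)=-\I\,u_s[\tau_s(V),U]u_s^*\) and using the same bound gives
\(\norm{[u_s,U]}\le\abs{s}\,\norm{V}\lambda(t)=\frac a2\abs{t}\lambda(t)\).
By the Leibniz rule for commutators,
\begin{equation}\label{eq:local}
\norm{w_t-\tilde w_t}\le\tfrac a2\,(1+a\abs{t})\,\lambda(t).
\end{equation}
Finally, \(1+a\abs{t}\le(1+a)\,\e^{t^2/2}\) and \(\lambda(t)\le\e^{t^2}\zeta_\beta(X,r)\).
So Proposition~\ref{prop:key} applies with \(\varepsilon=\frac12(1+a)\,\zeta_\beta(X,r)\),
and~\eqref{eq:dictionary} finishes the proof.
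\end{proof}

\section{Local indistinguishability from uniform LPPL}
\label{sec:LI}

\begin{theorem}\label{thm:LI}
Let \(\Lambda'\subsetneq\Lambda\), enumerate \(\Lambda\setminus\Lambda'=\{x_1,\dots,x_k\}\), and put
\(\Lambda_i=\Lambda\setminus\{x_1,\dots,x_i\}\).
Suppose that LPPL holds in \(\Lambda_0,\dots,\Lambda_{k-1}\) with the data \(n,f,g,\zeta\).
Then, for all \(Y\subset\Lambda'\) and \(B\in\alg_Y\),
\[
\abs[\big]{\rho^\Lambda(B)-\rho^{\Lambda'}(B)}
\le\norm{B}\,f(\abs{Y})\,\max\{g(J),2\beta J\}\sum_{i=1}^k\xi\bigl(d(x_i,Y)\bigr),
\]
where \(\xi(q)=\inf_{0\le R\le q}\bigl((2R+1)^{n\nu}\zeta(q-R)+F(R)\bigr)\).
The sum is at most \(\abs{Y}\) times the sum of \(\xi(d(z,0))\) over all \(z\in\Z^\nu\) with
\(d(z,0)\ge d(Y,\Lambda\setminus\Lambda')\).
\end{theorem}

\begin{proof}
Fix \(i\), put \(q=d(x_i,Y)\), and let \(0\le R\le q\).
The difference \(H_{\Lambda_{i-1}}-H_{\Lambda_i}\) consists of the terms \(\Psi(Z)\) with \(x_i\in Z\subset\Lambda_{i-1}\).
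Write it as \(V_1+V_2\), where \(V_1\) collects those with \(\diam Z\le R\).
Then \(V_1\) is supported on at most \((2R+1)^\nu\) sites at distance at least \(q-R\) from~\(Y\).
By~\eqref{eq:tail}, \(\norm{V_1}\le J\) and \(\norm{V_2}\le JF(R)\).

Subtract \(V_1\) from \(H_{\Lambda_{i-1}}\) using LPPL, and then subtract \(V_2\) using Lemma~\ref{lem:basic}.
The resulting Gibbs state is \(\rho^{\Lambda_i}\) tensored with the maximally mixed state at~\(x_i\). Hence
\[
\abs[\big]{\rho^{\Lambda_{i-1}}(B)-\rho^{\Lambda_i}(B)}
\le\norm{B}\Bigl((2R+1)^{n\nu}f(\abs{Y})\,g(J)\,\zeta(q-R)+2\beta JF(R)\Bigr).
\]
Use \(f\ge1\), optimize over \(R\), and sum over~\(i\).
For the last assertion, write each \(x_i\) as \(y+z\) with \(y\in Y\) a nearest point.
\end{proof}

\section{Uniform decay of correlations from local indistinguishability}
\label{sec:DC}

\begin{theorem}\label{thm:DC}
Suppose that local indistinguishability holds in \(\Lambda\) with the data \(f,\zeta\).
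Then, for all disjoint \(X,Y\subset\Lambda\) and \(0\le\ell<q/2\), where \(q=d(X,Y)\),
\[
\Cov_{\rho^\Lambda}(X;Y)\le3f(\abs{X}+\abs{Y})\,\zeta(\ell)+6\beta J\,\abs{X}\,(2\ell+1)^\nu F(q-2\ell).
\]
\end{theorem}

\begin{proof}
Let \(\Lambda'\) be the disjoint union of \(X_\ell\) and \(Y_\ell\), and let \(V=H_{\Lambda'}-H_{X_\ell}-H_{Y_\ell}\).
Every term of \(V\) meets \(X_\ell\) and has diameter at least \(q-2\ell\), so
\(\norm{V}\le\abs{X_\ell}\,JF(q-2\ell)\) by~\eqref{eq:tail}.
Compare \(\rho^\Lambda\) with \(\rho^{\Lambda'}\) by local indistinguishability, and \(\rho^{\Lambda'}\) with
\(\omega=\rho^{X_\ell}\otimes\rho^{Y_\ell}\) by Lemma~\ref{lem:basic}.
On the unit ball of \(\alg_{X\cup Y}\), the states \(\rho^\Lambda\) and \(\omega\) then differ by at most
\[
\eta=f(\abs{X}+\abs{Y})\,\zeta(\ell)+2\beta\norm{V}.
\]
Take \(A\in\alg_X\) and \(B\in\alg_Y\) of norm one, and apply this to \(AB\), \(A\) and~\(B\).
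Since \(\Cov_\omega(A,B)=0\), we get \(\abs{\Cov_{\rho^\Lambda}(A,B)}\le3\eta\).
\end{proof}

Theorems~\ref{thm:LI} and~\ref{thm:DC} are Theorems~29 and~31 of~\cite{CMTW} with the constant
\(\e^{2\beta J}-1\) lowered to \(2\beta J\). This completes the cycle of implications.

\appendix

\section{Details on Section~\ref{sec:applications}}
\label{app:details}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each step \(n,f,g,\zeta\) are the assumed data.
For (a)\(\Rightarrow\)(b), take \(r=q/2\) with \(q=d(X,Y)\) in Theorem~\ref{thm:LPPL} and use~\eqref{eq:zetabeta}.
If \(q=0\), use Lemma~\ref{lem:basic} instead.
This gives the LPPL estimate with the exponent \(\max\{n,1\}\), the same \(f\), the function
\(v\mapsto(\e^{3\beta v}-1)(1+2\beta v)\) in the role of \(g\), and the decay
\[
(q+1)^{n\nu}\zeta(q/2)+2\,\e^{\beta^2J^2}F(q/2).
\]

For (b)\(\Rightarrow\)(c), take \(R=q/2\) in the definition of \(\xi(q)\) in Theorem~\ref{thm:LI}.
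At most \(2(2j+1)^{\nu-1}\) points of \(\Z^\nu\) have distance \(j\) from the origin.
So, up to a constant, local indistinguishability holds with the prefactor \(\abs{Y}f(\abs{Y})\) and the decay
\[
\sum_{j\ge q}(2j+1)^{\nu-1}\Bigl((j+1)^{n\nu}\zeta(j/2)+F(j/2)\Bigr),
\qquad q=d(Y,\Lambda\setminus\Lambda').
\]

For (c)\(\Rightarrow\)(a), take \(\ell=q/3\) with \(q=d(X,Y)\) in Theorem~\ref{thm:DC}.
If \(q=0\), the covariance is at most~\(2\).
Since \(f\) is polynomially bounded and \(\abs{X}+\abs{Y}\le2\abs{X}\abs{Y}\), we obtain decay of correlations with
prefactors polynomial in \(\abs{X}\) and \(\abs{Y}\) and, up to a constant, the decay
\[
\zeta(q/3)+(q+1)^\nu F(q/3).
\]

In case~(i), each of the three displayed expressions is at most \(C'\e^{-c'q^p}\) for some \(C',c'>0\).
In case~(ii), each is at most \(C'(1+q)^{-\gamma'}\) with the stated~\(\gamma'\).
No constant depends on the volume.
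\end{proof}

\section{Proof of the Lieb-Robinson bound}
\label{app:LR}

\begin{proof}[Proof of Proposition~\ref{prop:LR}]
It suffices to treat \(s\ge0\), since \(\Psi\) may be replaced by \(-\Psi\).
Fix \(B\in\alg_Y\) of norm one. For nonempty \(X\subset\Lambda\) put
\[
C(X,s)=\sup_{A\in\alg_X,\ \norm{A}\le1}\norm[\big]{[\tau_s(A),B]},\qquad
G(X)=\sum_{x\in X}F\bigl(d(x,Y)\bigr).
\]
Then \(C(X,0)\le2G(X)\), because \(F(0)=1\).
Let \(H'\) be the sum of the terms of \(H=H_\Lambda\) that meet \(X\), and let \(v_s=\e^{-\I sH}\e^{\I s(H-H')}\).
For \(A\in\alg_X\) we have \(\tau_s(A)=v_sAv_s^*\), so \(\norm{[\tau_s(A),B]}=\norm{[A,v_s^*Bv_s]}\).
Integrating \(\frac{\mathrm d}{\mathrm ds}(v_s^*Bv_s)=\I\,v_s^*[\tau_s(H'),B]v_s\) gives
\[
C(X,s)\le2G(X)+2\sum_{Z\subset\Lambda,\ Z\cap X\ne\emptyset}\norm{\Psi(Z)}\int_0^sC(Z,s')\dd s'.
\]
For \(x,z\in Z\), the assumptions on \(F\) imply \(F(d(z,Y))\,F(\diam Z)\le F(d(x,Y))\). Therefore
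\[
\sum_{Z\subset\Lambda,\ Z\cap X\ne\emptyset}\norm{\Psi(Z)}\,G(Z)
\le\sum_{x\in X}F\bigl(d(x,Y)\bigr)\sum_{Z\ni x}\frac{\abs{Z}\,\norm{\Psi(Z)}}{F(\diam Z)}\le J\,G(X).
\]
So \(c(s)=\max_XC(X,s)/G(X)\) satisfies \(c(s)\le2+2J\int_0^sc(s')\dd s'\), and Gr\"onwall's inequality yields
\(c(s)\le2\e^{2Js}\).
\end{proof}

\section{Recovering the original constants}
\label{app:constants}

The Gaussian weight in Proposition~\ref{prop:key} improves the spatial decay, but it turns the factor
\(\e^{2\beta\norm{V}}\) of~\cite[Theorem~22]{CMTW} into \(\e^{3\beta\norm{V}}\).
We now show that the same argument also gives that theorem exactly as stated,
with the Lieb-Robinson bound assumed for \(H\) alone.

\begin{proposition}\label{prop:constants}
For \(H\), \(V\), \(B\), \(\rho\), \(\sigma\) as in Theorem~\ref{thm:LPPL} and all \(r\ge0\),
\[
\abs{\sigma(B)-\rho(B)}\le\e^{2\beta\norm{V}}\norm{B}\Bigl(\Cov_\rho(X_r;Y)+4\beta\norm{V}\,\zeta_\QBP(X,r)\Bigr),
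\]
where
\[
\zeta_\QBP(X,r)=\min\Bigl\{2,\ \inf_{T\ge0}\bigl(\zeta_\LR(X,\Lambda\setminus X_r,T)+4\,\e^{-\pi T/\beta}\bigr)\Bigr\}.
\]
\end{proposition}

We use Hirschman's form of the three-lines theorem~\cite{Hirschman}; see also~\cite[Section~3]{SBT}.
For \(h\) as in Section~\ref{sec:interpolation} and \(0<\theta<1\), it states that
\begin{equation}\label{eq:hirschman}
\log\abs{h(\theta)}\le(1-\theta)\int_\R\mu_{1-\theta}(t)\log\abs{h(\I t)}\dd t
+\theta\int_\R\mu_\theta(t)\log\abs{h(1+\I t)}\dd t,
\end{equation}
with the probability densities
\[
\mu_\theta(t)=\frac{\sin\pi\theta}{2\theta\,(\cosh\pi t+\cos\pi\theta)}.
\]
For \(T>0\) their tails satisfy
\begin{equation}\label{eq:mutail}
\int_{\abs{t}>T}\mu_\theta(t)\dd t=\frac{2}{\pi\theta}\arg\bigl(1+\e^{-\pi T}\e^{\I\pi\theta}\bigr)\le2\,\e^{-\pi T}.
\end{equation}
To check the equality, differentiate in \(T\) and note that both sides vanish as \(T\to\infty\).
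The inequality follows from
\(\partial_\phi\arg(1+y\e^{\I\phi})=1-\operatorname{Re}(1+y\e^{\I\phi})^{-1}\le1-(1+y)^{-1}\le y\) for \(0\le y<1\).
Integrating~\eqref{eq:mutail} over \(T\) also gives \(\int\abs{t}\mu_\theta(t)\dd t\le2/\pi<1\).

\begin{proof}[Proof of Proposition~\ref{prop:constants}]
Suppose first that \(r<d(X,Y)\), and keep the notation of the proof of Theorem~\ref{thm:LPPL}.
Use~\eqref{eq:local} for \(\abs{t}\le T\) and the trivial bound \(\norm{w_t-\tilde w_t}\le2a\) for \(\abs{t}>T\).
Then, for all \(\theta\in(0,1)\) and \(T\ge0\),
\[
\int_\R\mu_\theta(t)\,\norm{w_t-\tilde w_t}\dd t
\le a\,\min\Bigl\{2,\ \tfrac12(1+a)\lambda(T)+4\,\e^{-\pi T}\Bigr\}.
\]
Optimizing over \(T\), we bound the integral by \(a\varepsilon\) with \(\varepsilon=(1+\frac a2)\,\zeta_\QBP(X,r)\).

Now repeat the proof of Proposition~\ref{prop:key} with \(m=N(\rho)+\varepsilon\norm{B_0}\) and without the Gaussian factor.
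Applied to \(\varphi\), the estimates~\eqref{eq:hirschman} and~\eqref{eq:boundary} together with Jensen's inequality give
\(\abs{\varphi(\theta)}\le a\,m^{1-\theta}(m+\delta)^\theta\) in place of~\eqref{eq:threelines}.
The same cancellation yields \(\delta\le(\e^a-1)\,m\), so by~\eqref{eq:dictionary}
\[
\abs{\sigma(B)-\rho(B)}\le(\e^a-1)\,\norm{B}\Bigl(\Cov_\rho(X_r;Y)+(2+a)\,\zeta_\QBP(X,r)\Bigr).
\]
This implies the claim, because \(a=2\beta\norm{V}\) and the inequality \((2+a)(\e^a-1)\le2a\,\e^a\) is equivalent to
\(\tanh(a/2)\le a/2\).

If \(r\ge d(X,Y)\), then \(X_r\) and \(Y\) share a site.
Let \(U\) cyclically permute an eigenbasis of the reduced state of \(\rho\) at that site.
Then \(\rho(U)=0\), so \(\Cov_\rho(X_r;Y)\ge\Cov_\rho(U,U^*)=1\), and the claim follows from Lemma~\ref{lem:basic}.
\end{proof}

\end{document}
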